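\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fid}{\operatorname{Fid}}
\newcommand{\Heat}{\mathsf{H}}
\newcommand{\BigO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[Single-copy purification of Gaussian states]{On the purification of a single copy of a two-mode Gaussian state by local filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show, through a contour deformation in a Fock space, that local filters can bring one copy of a faithful two-mode Gaussian state arbitrarily close to a maximally entangled state of any dimension. This holds whenever the noise parameter of Lund and Ralph, which equals $1$ at the boundary of the separable states, is less than $\sqrt3/2$. We also prove that it fails when the parameter is close to $1$, so that there is a threshold strictly inside the entangled region. As a consequence, we determine exactly when a product of two noisy attenuators or amplifiers annihilates entanglement, provided that one of the two has parameter less than $\sqrt3/2$.
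\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and summary of results}

Two parties who share one copy of a state $\rho$ may each make a measurement and keep only a chosen outcome. They are left with
\begin{equation}\label{eq.filter}
	\rho'=\frac{(P_1\otimes P_2)\rho(P_1\otimes P_2)^*}{\operatorname{Tr}\,(P_1\otimes P_2)\rho(P_1\otimes P_2)^*},
\end{equation}
where the filters $P_1,P_2$ are contractions with values in $\C^d$. With $\Omega_d=d^{-1/2}\sum_i|ii\rangle$, let
\[
	\Fid_d(\rho)=\sup_{P_1,P_2}\langle\Omega_d|\rho'|\Omega_d\rangle .
\]
General local operations with classical communication and postselection give mixtures of the states \eqref{eq.filter}, so they give the same supremum. When $\Fid_d(\rho)=1$ for some $d\geq2$, the state is called quasi-distillable \cite{HHH}. In finite dimensions this never happens for a state of full rank \cite{Kent}, \cite{HHH}, \cite{Regula}.

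The standard noisy entangled states of quantum optics are the two-mode Gaussian states; see \cite{Weedbrook} for the basic theory. They act on $\mathcal F\otimes\mathcal F$, where $\mathcal F$ is the Fock space of one mode. We write the covariance matrix, normalized to be the identity for the vacuum, in $2\times2$ blocks,
\[
	V=\begin{pmatrix}A&C\\ C^\top&B\end{pmatrix},
\]
and we write $J$ for the standard symplectic matrix of either size. The state is faithful, meaning that it has no kernel, if and only if $V+iJ>0$. When $\det C<0$, we define $\nu(\rho)\geq0$ by
\begin{equation}\label{eq.nu.state}
	\nu(\rho)^2=\frac{\det(V+iJ)}{-4\det C}=\frac{\det V+1-\det A-\det B-2\det C}{-4\det C}.
\end{equation}
Simon's criterion \cite{Simon} says that $\rho$ is entangled if and only if $\det C<0$ and $\nu(\rho)<1$.

These entangled states can all be distilled from many copies \cite{GDCZ}, though not by Gaussian operations \cite{ESP}, \cite{Fi02}, \cite{GC}. For symmetric states, $\nu$ is the parameter which Lund and Ralph \cite{LR} found to be conserved by the protocol of \cite{BESP} and which obstructs purification there. Fiur\'a\v sek \cite{Fi10} sought a single-copy operation reducing it. He found that photon subtraction and symmetric Gaussian filters both fail, and he used instead a two-copy step which squares the parameter; see also \cite{FGS}. Pure loss in one arm, for which $\nu=0$ and the state is not faithful, can be filtered out \cite{Micuda}. To our knowledge, the single-copy problem has not been decided for any faithful entangled Gaussian state.

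A related problem concerns the attenuators and amplifiers $\Lambda_{\kappa,\mu}$. These one-mode Gaussian channels multiply first moments by $\sqrt\kappa>0$ and send $V$ to $\kappa V+2\mu$, where $2\mu\geq|1-\kappa|$. We set
\begin{equation}\label{eq.nu.channel}
	\nu(\Lambda_{\kappa,\mu})^2=\frac{4\mu^2-(1-\kappa)^2}{4\kappa},
\end{equation}
so that the channel is entanglement breaking exactly when $\nu\geq1$ \cite{Holevo}. A product $\Lambda_1\otimes\Lambda_2$ is entanglement annihilating if all of its outputs are separable \cite{MZ}. Non-Gaussian inputs survive more noise than Gaussian ones \cite{SIS}. The best result known to us, due to Filippov and Ziman \cite{FZ} for equal channels and to Filippov and Termanova \cite{FT} in general, states in our notation that some entanglement survives if
\begin{equation}\label{eq.FT}
	\nu(\Lambda_1)^2+\nu(\Lambda_2)^2<1.
\end{equation}
The description of the annihilating region is recorded as an open problem in \cite{FT}.

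This paper has three aims. The first is to show that faithful Gaussian states can be quasi-distillable, and are so over most of the entangled range of $\nu$. The second is to show that entanglement alone does not suffice. The third is to solve the annihilation problem whenever one of the two channels lies in the range covered by the first result.

\begin{theorem}\label{thm.intro.yes}
Let $\rho$ be a faithful entangled two-mode Gaussian state with $\nu(\rho)<\sqrt3/2$, or equivalently with
\[
	\det V+1<\det A+\det B-\det C.
\]
Then $\Fid_d(\rho)=1$ for every $d$.
\end{theorem}

The probability of success necessarily tends to zero as the fidelity tends to one. Otherwise a subsequence of the filters would converge strongly to filters producing $\Omega_d$ exactly, whereas the range of \eqref{eq.filter} is $\operatorname{Ran}P_1\otimes\operatorname{Ran}P_2$ when $\rho$ is faithful.

\begin{theorem}\label{thm.intro.no}
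There exist $\nu_0<1$ and $c>0$ such that $\Fid_2(\rho)\leq1-c$ for every faithful entangled two-mode Gaussian state with $\nu(\rho)\geq\nu_0$. Consequently, for each $d\geq2$ there is a number $\nu_d^*\in[\sqrt3/2,1)$ such that a faithful entangled two-mode Gaussian state has $\Fid_d(\rho)=1$ if $\nu(\rho)<\nu_d^*$ and $\Fid_d(\rho)<1$ if $\nu(\rho)>\nu_d^*$.
\end{theorem}

For channels, the construction behind Theorem \ref{thm.intro.yes} removes thermal noise by postselection, using one mode once.

\begin{theorem}\label{thm.intro.channel}
Let $\Lambda_1=\Lambda_{\kappa,\mu}$ satisfy $0<\nu(\Lambda_1)<\sqrt3/2$.
\begin{enumerate}[(i)]
\item For every $d$ there are bounded operators $P_n:\C^d\to\mathcal F$ and $P_n':\mathcal F\to\C^d$ such that $P_n'\Lambda_1(P_n\sigma P_n^*)P_n'^*\to\sigma$ for every $d\times d$ matrix $\sigma$.
\item For any channel $\Lambda_2$ on $\mathcal F$, the product $\Lambda_1\otimes\Lambda_2$ is entanglement annihilating if and only if $\Lambda_2$ is entanglement breaking.
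\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm.intro.yes}--\ref{thm.intro.channel}]
By Proposition \ref{prop.reduction}, $\Fid_d(\rho)=\phi_d(\nu(\rho))$ for a nonincreasing function $\phi_d$. Theorem \ref{thm.intro.yes} then follows from Theorem \ref{thm.all.d}, and the first claim of Theorem \ref{thm.intro.no} is Theorem \ref{thm.rigid}. The second claim follows because $\phi_d(\nu)=1$ implies $\phi_2(\nu)=1$, by a further projection onto $\C^2\otimes\C^2$.

Part (i) of Theorem \ref{thm.intro.channel} is Theorem \ref{thm.all.d} read through Lemma \ref{lem.channel}. In (ii), sufficiency is clear. If $\Lambda_2$ is not entanglement breaking, then, since the separable states form a closed set, $(\mathrm{id}\otimes\Lambda_2)(\sigma)$ is entangled for some state $\sigma$ on some $\C^d\otimes\mathcal F$. By (i) this state is the limit of
\[
	(P_n'\otimes1)\,(\Lambda_1\otimes\Lambda_2)\big((P_n\otimes1)\sigma(P_n\otimes1)^*\big)\,(P_n'\otimes1)^*.
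\]
These operators would all be separable if $\Lambda_1\otimes\Lambda_2$ were annihilating.
\end{proof}

We do not determine the exact value of $\nu_d^*$. The annihilation problem for attenuators and amplifiers likewise remains open when both parameters lie in $[\sqrt3/2,1)$.

The rest of the introduction gives two examples and comments on other approaches. Section \ref{sec.Fock} turns the problem into one about bilinear maps into Fock spaces. Section \ref{sec.construction} constructs the filters, and Section \ref{sec.rigid} treats states near the separable boundary.

\subsection{Examples}

\subsubsection{The lossy two-mode squeezed vacuum}
Send each half of a two-mode squeezed vacuum with squeezing $r>0$ through a pure-loss channel of transmittance $\tau\in(0,1)$. This is the family studied in \cite{LR} and \cite{Fi10}. The state is faithful, and
\[
	\nu=(1-\tau)\tanh r.
\]
Theorem \ref{thm.intro.yes} applies at every level of loss if $\tanh r\leq\sqrt3/2$, which is about $11.4$ dB of squeezing. It applies at every level of squeezing if $\tau\geq1-\sqrt3/2\approx0.134$. When both loss and squeezing are large enough, Theorem \ref{thm.intro.no} applies instead.

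\subsubsection{Two noisy arms}
For two copies of the channel $\Lambda_{\kappa,\mu}$, the bound \eqref{eq.FT} reads $4\mu^2<1+\kappa^2$. Theorem \ref{thm.intro.channel} shows that entanglement survives as long as
\[
	4\mu^2<1+\kappa+\kappa^2,
\]
while the channel becomes entanglement breaking at $4\mu^2=1+2\kappa+\kappa^2$.

Next let two modes relax at unit rate in baths with mean photon numbers $n_1,n_2>0$. Then $\kappa=e^{-t}$ and $\nu(\Lambda_j)^2=n_j(n_j+1)(1-\kappa)^2/\kappa$. If $n_1(n_1+1)\leq\frac34n_2(n_2+1)$, some input is still entangled at time $t$ if and only if
\[
	t<\log(1+1/n_2).
\]
For $n_1=1/2$ and $n_2=3/2$, the exact lifetime is therefore $\log(5/3)\approx0.511$. In \cite[Ex.~1]{FT}, Gaussian inputs reach $0.405$ and the non-Gaussian inputs constructed there reach $0.467$.

\subsection{Other approaches}

In finite dimensions, a state of full rank lies between two positive multiples of a separable state. Filters preserve this relation, which bounds the fidelity; see \cite{Regula}. This argument cannot prove Theorem \ref{thm.intro.no}, since Shchukin and van Loock \cite{SvL} have shown that an entangled Gaussian state dominates no nonzero separable operator. We use instead an improvement-of-flatness iteration of the kind introduced by De Giorgi for minimal surfaces.

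In the other direction, \eqref{eq.FT} is obtained from one-photon inputs and an explicit witness. Our filters arise from iterated limits with unbounded photon number, and we make no attempt to estimate their energy or their probability of success.

\section{Reduction to Fock spaces}\label{sec.Fock}

In this section we introduce a class of bilinear maps on polynomials which depends, up to dilations, on one parameter. We give three realizations of it and then show that it describes filtered Gaussian channels and states.

\subsection{Three models}

For $\lambda>0$, let $H_\lambda$ be the space of entire functions of $X=(x,y)\in\C^2$ with finite norm
\[
	\|F\|_\lambda^2=\frac1{(\pi\lambda)^2}\int_{\C^2}|F(X)|^2e^{-|X|^2/\lambda}\,dL(X),
\]
where $dL$ is Lebesgue measure. The monomials are orthogonal, with $\|x^jy^k\|_\lambda^2=j!\,k!\,\lambda^{j+k}$. Thus the norms increase with $\lambda$, and $x,y,\partial_x,\partial_y$ are bounded from $H_{\lambda'}$ to $H_\lambda$ when $\lambda<\lambda'$. Convergence in $H_\lambda$ implies locally uniform convergence.

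Let $\mathsf B$ be a bilinear map from pairs of polynomials in one variable to a Hilbert space. With $e_s(z)=e^{sz}$, all of its inner products are recorded in the formal power series $\langle\mathsf B(e_s,e_t),\mathsf B(e_{s'},e_{t'})\rangle$. We call $\mathsf B$ a \emph{model of noise $\nu$} if this series is
\begin{equation}\label{eq.model}
	k\exp\big(\theta(st+\overline{s't'})+p\,s\overline{s'}+q\,t\overline{t'}\big),\qquad \sqrt{pq}=\nu|\theta|,
\end{equation}
with $k,p,q>0$ and $\theta$ real.

Replacing $f,g$ by $f(a\,\cdot),g(b\,\cdot)$, for nonzero real $a,b$, changes $(\theta,p,q)$ to $(ab\theta,a^2p,b^2q)$. Hence two models of the same noise have the same inner products, up to dilations and a constant factor. In particular,
\begin{equation}\label{eq.phi}
	\phi_d(\nu)=\sup_{f_1,\dots,f_d,\ g_1,\dots,g_d}\ \frac{\|\sum_i\mathsf B(f_i,g_i)\|^2}{d\sum_{i,j}\|\mathsf B(f_i,g_j)\|^2}
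\end{equation}
does not depend on the model.

\begin{remark*}
These dilations may be unbounded on $\mathcal F$. Treating such operators as changes of variables, defined on polynomials and traded for a change of Gaussian weight, is the technique of \cite[Sec.~2]{AV}. We need only its scalar case.
\end{remark*}

\begin{lemma}\label{lem.models}
Let $0<\lambda<1$. As maps into $H_\lambda$,
\[
	S(f,g)=f(x-\partial_y)\,g(y-\partial_x)\,1\qquad\text{and}\qquad T(f,g)=f(\partial_x)\,g(\partial_y)\,e^{xy}
\]
are models of noise $\lambda$, and
\[
	W(f,g)=e^{xy}\,e^{\partial_x\partial_y/2}\big(f(x)g(y)\big)
\]
is a model of noise $2\lambda/(1+\lambda^2)$.
\end{lemma}

\begin{proof}
On $(e_s,e_t)$ the three maps take the values
\[
	e^{sx+ty-st},\qquad e^{xy+tx+sy+st},\qquad e^{xy+sx+ty+st/2}.
\]
For $c\in\{0,1\}$ and $D=1-c\lambda^2$, integration in $y$ and then in $x$ gives
\[
	\langle e^{cxy+sx+ty},e^{cxy+s'x+t'y}\rangle_\lambda=\frac1D\exp\frac{\lambda(s\overline{s'}+t\overline{t'})+c\lambda^2(st+\overline{s't'})}{D}.
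\]
So $p=q=\lambda/D$ in each case, and $\theta$ is $-1$, $1/D$ and $(1+\lambda^2)/(2D)$ respectively.
\end{proof}

\subsection{Gaussian channels and states}

We realize $\mathcal F$ as the Bargmann space, in which $e^{-|s|^2/2}e_s$ is the coherent state of amplitude $s$. We write $g^*(z)=\overline{g(\bar z)}$.

\begin{lemma}\label{lem.channel}
Let $\Lambda=\Lambda_{\kappa,\mu}$ have $\nu(\Lambda)=\nu>0$. Then there is a model $\mathsf B$ of noise $\nu$ such that, for all polynomials $f_i,g_j$,
\begin{equation}\label{eq.entries}
	\langle g_j^*|\,\Lambda(|f_i\rangle\langle f_k|)\,|g_l^*\rangle=\langle\mathsf B(f_i,g_j),\mathsf B(f_k,g_l)\rangle .
\end{equation}
\end{lemma}

\begin{remark*}
If $P|i\rangle=|f_i\rangle$ and $P'=\sum_j|j\rangle\langle g_j^*|$, the left side of \eqref{eq.entries} is the $(j,l)$ entry of $P'\Lambda(P|i\rangle\langle k|P^*)P'^*$.
\end{remark*}

\begin{proof}
The channel sends a coherent state to a displaced thermal state. With $G=\mu+(1+\kappa)/2$, this gives
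\[
	\langle e_{\bar t}|\,\Lambda(|e_s\rangle\langle e_s|)\,|e_{\bar t}\rangle=G^{-1}\exp\big(|s|^2+|t|^2-|\bar t-\sqrt\kappa s|^2/G\big).
\]
By polarization, the generating function of the left side of \eqref{eq.entries} is \eqref{eq.model} with $\theta=\sqrt\kappa/G$, $p=1-\kappa/G$ and $q=1-1/G$. Here $pq/\theta^2$ equals \eqref{eq.nu.channel}. A dilated multiple of $S$, with values in $H_\nu$, therefore serves as $\mathsf B$; the computation for $S$ above did not require $\lambda<1$.
\end{proof}

\begin{proposition}\label{prop.reduction}
If $\rho$ is a faithful entangled two-mode Gaussian state, then $\Fid_d(\rho)=\phi_d(\nu(\rho))$. The function $\phi_d$ is nonincreasing.
\end{proposition}

\begin{proof}
Local Gaussian unitaries change neither $\Fid_d$ nor $\nu$. We may therefore assume that $\rho$ is centered and that $A=aI$, where $a>1$ by faithfulness. Set
\[
	X=(a^2-1)^{-1/2}\,C^\top\operatorname{diag}(1,-1),\qquad Y=B-aXX^\top,
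\]
and $\kappa=\det X=-\det C/(a^2-1)>0$. The Schur complement of $A+iJ$ in $V+iJ$ is $Y+i(1-\kappa)J$, which is therefore positive definite. Hence $V'\mapsto XV'X^\top+Y$ defines a Gaussian channel. Applied to the second half of the two-mode squeezed vacuum with marginal covariance $aI$, it produces $\rho$. Moreover,
\[
	\det(V+iJ)=(a^2-1)\big(\det Y-(1-\kappa)^2\big).
\]
Choose $X_1\in SL_2(\mathbb R)$ with $X_1YX_1^\top=2\mu I$, where $4\mu^2=\det Y$. Since $X_1X/\sqrt\kappa\in SL_2(\mathbb R)$, the channel is $\Lambda=\Lambda_{\kappa,\mu}$ up to unitaries at its input and output. The last display shows that $\nu(\Lambda)=\nu(\rho)$.

Up to a local unitary, then, $\rho=(\mathrm{id}\otimes\Lambda)(|\psi\rangle\langle\psi|)$ for a vector $\psi$ with faithful marginals. Write $(P_1\otimes1)\psi=\sum_i|i\rangle\otimes f_i$ and $P_2=\sum_j|j\rangle\langle g_j^*|$. As $P_1$ runs through the bounded operators, $(f_i)$ runs through a dense subset of $\mathcal F^d$. The unnormalized filtered state has as entries the left sides of \eqref{eq.entries}, which are continuous in $f_i,g_j\in\mathcal F$. We may thus take the supremum over polynomials, which gives \eqref{eq.phi}.

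Finally, $\nu(\Lambda_{1,\mu})=\mu$. For $\mu'<\mu$, the channel $\Lambda_{1,\mu}$ is $\Lambda_{1,\mu'}$ followed by a random displacement. Every filtered state for $\Lambda_{1,\mu}$ is therefore a mixture of filtered states for $\Lambda_{1,\mu'}$, so $\phi_d(\mu)\leq\phi_d(\mu')$.
\end{proof}

\section{Construction of the filters}\label{sec.construction}

We first treat $d=2$ in the model $T$, by deforming an integral over a plane into an integral over six quadrants. We then use the equivalence of $S$ and $T$ to repeat the construction.

\subsection{An entire function and a contour}

For polynomials $f,g$ we have
\begin{equation}\label{eq.T.integral}
	T(f,g)=\frac1\pi\int_\C f(z)g(\bar z)\,e^{xz+y\bar z-|z|^2}\,dL(z),
\end{equation}
and for all $z,w\in\C$,
\begin{equation}\label{eq.kernel.norm}
	\|e^{xz+yw-zw}\|_\nu=\exp\Big(\frac\nu2(|z|^2+|w|^2)-\Re zw\Big).
\end{equation}
When $\nu<1$, formula \eqref{eq.T.integral} therefore defines $T(f,g)\in H_\nu$ for entire $f,g$ of order less than $2$. By dominated convergence, it is the limit in $H_\nu$ of the values of $T$ on the Taylor polynomials of $f$ and $g$.

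Let $\omega=e^{2\pi i/3}$. For $3/2<\alpha\leq2$, define a continuous function $u_\alpha$ on $\C$ by
\[
	u_\alpha(re^{i\theta})=r^\alpha\cos\alpha\theta\quad\text{for }|\theta|\leq\pi/3,\qquad u_\alpha(\omega z)=u_\alpha(z).
\]
It is negative in three sectors, one of which is centered on the negative axis. For $3/2<\alpha<2$, let
\[
	Q(z)=\prod_{n=1}^\infty\big(1+z^3n^{-3/\alpha}\big).
\]
For $0<\sigma<1$, the product $\prod(1+\zeta n^{-1/\sigma})$ has order $\sigma$, finite type, and indicator $\pi\cos(\sigma\theta)/\sin(\pi\sigma)$ for $|\theta|\leq\pi$. The indicator bounds the growth uniformly in $\theta$; see \cite[Lectures 8 and 12]{Levin}. Taking $\sigma=\alpha/3$ and $\zeta=z^3$ gives
\begin{equation}\label{eq.Q.bound}
	\log|Q(z)|\leq\frac{\pi}{\sin(\pi\alpha/3)}\,u_\alpha(z)+o(|z|^\alpha),\qquad |z|\to\infty.
\end{equation}
So $Q(z)Q(-w)$ decays rapidly in the open cone where
\[
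	\Psi_\alpha(z,w)=u_\alpha(z)+u_\alpha(-w)
\]
is negative. We look for a contour in this cone on which \eqref{eq.kernel.norm} is at most $1$.

Fix $\beta\in(\pi/6,\pi/3)$ and put $\theta_*=\pi/6+\beta/2$. Let $\gamma_0$ be the path in $\C^2$ formed by the segment from $(1/\sqrt3,1)$ to $(e^{i\beta},1)$, followed by the arc
\[
	(e^{i\theta},e^{i(\beta-\theta)}),\qquad \beta\leq\theta\leq\theta_*.
\]
Its endpoint $(z_*,w_*)$ is fixed by the involution
\[
	\iota(z,w)=(e^{i\pi/3}w,\,e^{-i\pi/3}z).
\]
Let $\gamma_1$ be $\gamma_0$ followed by the reverse of $\iota\gamma_0$. Let $\gamma_2$ be the reverse of the complex conjugate $\bar\gamma_1$, followed by $\gamma_1$. The rotation $(z,w)\mapsto(\omega z,\bar\omega w)$ takes the initial point of $\gamma_2$ to its final point. Hence $\gamma_2$ and its two rotates form a closed curve $\gamma$. Since $\arg z$ increases by $\pi/3$ along $\gamma_1$, the coordinate $z$ winds once around $0$ along $\gamma$.

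\begin{lemma}\label{lem.contour}
On $\gamma$ we have $\Re zw\geq\frac12\cos\beta\,(|z|^2+|w|^2)$. If $\alpha<2$ is close enough to $2$, then $\Psi_\alpha<0$ on $\gamma$ and $u_\alpha(-w)<0$ on $\gamma_0$.
\end{lemma}

\begin{proof}
The functions $\Re zw$, $|z|^2+|w|^2$ and $\Psi_\alpha$ are invariant under $\iota$, conjugation and the rotation, so it suffices to consider $\gamma_0$. The first inequality is an equality on the arc. For $w=1$ it defines a disc in the variable $z$. This disc contains $e^{i\beta}$, and it contains $1/\sqrt3$ because $\cos\beta<\sqrt3/2$. It therefore contains the segment.

By compactness it suffices to prove the other two inequalities for $\alpha=2$. On the segment, $u_2(-w)=-1/2$ and $z=(1-\tau)/\sqrt3+\tau e^{i\beta}$ with $0\leq\tau\leq1$, so
\[
	u_2(z)=\Re z^2=(1-\tau)^2\,\frac13+2\tau(1-\tau)\,\frac{\cos\beta}{\sqrt3}+\tau^2\cos2\beta<\frac12 .
\]
On the arc, $u_2(-w)=\cos(2\pi/3+2\beta-2\theta)<0$ and
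\[
	\Psi_2=2\cos(\pi/3+\beta)\cos(\pi/3+\beta-2\theta)<0.\qedhere
\]
\end{proof}

We fix such an $\alpha$. For a path $\Gamma(s)=(z(s),w(s))$ and an entire function $k$ on $\C^2$, let
\[
	I_\Gamma(k)=\frac{i}{2\pi}\int_0^\infty\!\!\int k(rz(s),rw(s))\,\big(z\dot w-w\dot z\big)\,ds\;r\,dr .
\]
This is the integral of the closed form $\frac i{2\pi}k\,dz\wedge dw$ over the cone on $\Gamma$. By Stokes' theorem, $I_\Gamma(k)=0$ when $\Gamma$ bounds a compact Lipschitz $2$-chain in $\C^2\setminus\{0\}$ along whose rays $k$ decays rapidly and uniformly.

\begin{lemma}\label{lem.deform}
If $f,g$ are entire of order less than $2$, then
\[
	T(f,g)(x,y)=I_\gamma\big(f(z)g(w)e^{xz+yw-zw}\big).
\]
\end{lemma}

\begin{proof}
For the circle $(e^{is},e^{-is})$ in place of $\gamma$, this is \eqref{eq.T.integral}. The homotopy $(z,(1-\tau)w+\tau\bar z)$ moves $\gamma$ into the plane $\{w=\bar z\}$, where it is homotopic to that circle away from the origin. Throughout, $\Re zw>0$, so the integrand has Gaussian decay along the rays.
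\end{proof}

\begin{lemma}\label{lem.periods}
Let $b_{jk}=I_\gamma\big(z^jw^kQ(z)Q(-w)\big)$ and $m_j=\int_0^\infty t^jQ(-t)\,dt$. Then
\[
	b_{jk}=\frac3\pi\sin\frac{\pi(j+1)}3\;m_jm_k\quad\text{if }j\equiv k \pmod 3,
\]
and $b_{jk}=0$ otherwise. Every residue class modulo $3$ contains some $j$ with $m_j\neq0$.
\end{lemma}

\begin{proof}
For $(z,w)\in\gamma_0$ and $0\leq\tau\leq1$, Lemma \ref{lem.contour} gives
\[
	\Psi_\alpha(\tau z,w)=\tau^\alpha\Psi_\alpha(z,w)+(1-\tau^\alpha)u_\alpha(-w)<0.
\]
By \eqref{eq.Q.bound} and Stokes' theorem, we may replace $\gamma_0$ by the other three sides of this square. They are the segment from $(1/\sqrt3,1)$ to $(0,1)$, a path in $\{z=0\}$, and the segment from $(0,w_*)$ to $(z_*,w_*)$. We do the same for each of the twelve images of $\gamma_0$ making up $\gamma$. The segments of the first kind cancel in adjacent pairs, and paths in a coordinate axis contribute nothing.

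What remains of $\gamma_1$ is the broken line from $(0,w_*)$ through $(z_*,w_*)$ to $(z_*,0)$. Its cone is the quadrant $\mathbb R_+z_*\times\mathbb R_+w_*$, negatively oriented. Its contribution is
\[
	-\frac i{2\pi}\int_0^{z_*\infty}z^jQ(z)\,dz\int_0^{w_*\infty}w^kQ(-w)\,dw=-\frac i{2\pi}\,e^{i\pi(j+1)/3}m_jm_k.
\]
Here we have rotated the rays to $\arg z=\pi/3$ and $\arg w=0$, within sectors of decay; note that $u_\alpha(z_*)=u_\alpha(-w_*)<0$. The reverse of $\bar\gamma_1$ contributes $\frac i{2\pi}e^{-i\pi(j+1)/3}m_jm_k$. Adding the rotates multiplies the sum by $1+\omega^{j-k}+\omega^{2(j-k)}$, which proves the formula.

Suppose that $m_{j+3n}=0$ for all $n\geq0$. Since $|Q(-t)|\leq Ce^{-ct^\alpha}$ with $\alpha>3/2$, termwise integration gives
\[
	\int_0^\infty t^jQ(-t)\cos(\xi t^{3/2})\,dt=0,\qquad \xi\in\mathbb R.
\]
Uniqueness for the cosine transform then forces $Q=0$, which is false.
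\end{proof}

\subsection{Filters in every dimension}

\begin{proposition}\label{prop.qubit}
For $0<\nu<\sqrt3/2$ there are polynomials $f_i^n,g_j^n$, with $i,j\in\{0,1\}$, such that $T(f_i^n,g_j^n)$ tends in $H_\nu$ to the constant $\delta_{ij}$.
\end{proposition}

\begin{proof}
Choose $\beta\in(\pi/6,\pi/3)$ with $\cos\beta\geq\nu$. For $N>0$, let
\[
	f(z)=N(Nz)^jQ(Nz),\qquad g(w)=N(Nw)^kQ(-Nw).
\]
By Lemma \ref{lem.deform} and a dilation of the cone,
\[
	T(f,g)=I_\gamma\Big(z^jw^kQ(z)Q(-w)\,e^{(xz+yw)/N-zw/N^2}\Big).
\]
We regard this as an integral with values in $H_\nu$. By \eqref{eq.kernel.norm} and Lemma \ref{lem.contour}, the exponential has norm at most $1$ on the cone, and it tends to $1$ in $H_\nu$ as $N\to\infty$. The remaining factor is integrable. Hence $T(f,g)\to b_{jk}$ in $H_\nu$.

Choose $j_0\equiv0$ and $j_1\equiv1$ modulo $3$ with $m_{j_0}m_{j_1}\neq0$. By Lemma \ref{lem.periods}, the matrix $(b_{jk})$ with $j,k\in\{j_0,j_1\}$ is diagonal and invertible. It remains to divide by its diagonal entries and to pass to Taylor polynomials.
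\end{proof}

\begin{theorem}\label{thm.all.d}
For $0<\nu<\sqrt3/2$ and every $d$, there are polynomials $f_i^n,g_j^n$, with $1\leq i,j\leq d$, such that $S(f_i^n,g_j^n)\to\delta_{ij}$ in $H_\nu$. In particular $\phi_d(\nu)=1$.
\end{theorem}

\begin{proof}
Let $\mathcal E$ be the Fr\'echet space $\bigcap_{\nu<\sqrt3/2}H_\nu$. Let $\mathcal A$ be the unital algebra generated by $\partial_x$ and $x-\partial_y$, and let $\mathcal B$ be the one generated by $\partial_y$ and $y-\partial_x$. These algebras commute with each other and act continuously on $\mathcal E$.

Write $F\rightsquigarrow_dG$ if there are $A_i^n\in\mathcal A$ and $B_j^n\in\mathcal B$, with $1\leq i,j\leq d$, such that $A_i^nB_j^nF\to\delta_{ij}G$ in $\mathcal E$. Since the norms increase with $\nu$, it is enough to find such sequences for each $H_\nu$ separately. Composing the operators and taking the two limits in succession shows that
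\begin{equation}\label{eq.transitive}
	F\rightsquigarrow_dG\quad\text{and}\quad G\rightsquigarrow_{d'}G'\qquad\Longrightarrow\qquad F\rightsquigarrow_{dd'}G'.
\end{equation}
Proposition \ref{prop.qubit} gives $e^{xy}\rightsquigarrow_21$.

We claim that $1\rightsquigarrow_1e^{xy}$. Take polynomials with $T(f_n,g_n)\to1$ in $\mathcal E$, and fix $\nu<\sqrt3/2$. By Lemma \ref{lem.models}, there are nonzero constants $a,b,k$ for which $T(f,g)\mapsto kS(f(a\,\cdot),g(b\,\cdot))$ preserves inner products in $H_\nu$. So $G_n=kS(f_n(a\,\cdot),g_n(b\,\cdot))$ converges in $H_\nu$ to a unit vector $G$. Furthermore,
\[
	|a|\,\|(x-\partial_y)G_n\|_\nu=\|T(zf_n,g_n)\|_\nu=\|\partial_xT(f_n,g_n)\|_\nu\to0.
\]
Thus $\partial_yG=xG$, and in the same way $\partial_xG=yG$. Hence $G$ is a nonzero multiple of $e^{xy}$, which proves the claim.

By \eqref{eq.transitive}, $1\rightsquigarrow_d1$ for all powers $d$ of $2$, and so for all $d$. Finally, every $A\in\mathcal A$ has the form $f(x-\partial_y)+A'\partial_x$, and every $B\in\mathcal B$ has the form $g(y-\partial_x)+B'\partial_y$. For these polynomials $f,g$ we have $AB1=S(f,g)$.
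\end{proof}

\section{The obstruction near the separable boundary}\label{sec.rigid}

We now use the model $W$, with $\lambda=1/(1+\eps)$ and $0<\eps\leq1$. We show that, up to a rotation and a translation, its values stay close to $e^{xy}$ times a function of slow growth at every scale down to a fixed one. At that scale we can recover the fact that the matrix $(f_i(x)g_j(y))$ has rank one.

In this section, functions take values in the $2\times2$ matrices with the Hilbert--Schmidt norm, and $F^\circ$ is the traceless part of $F$. A \emph{product} is a function $h=f(x)g(y)^\top$ with $f,g:\C\to\C^2$ entire. We write $\Heat=e^{\partial_x\partial_y/2}$. For $d=2$, the quotient in \eqref{eq.phi} is
\begin{equation}\label{eq.traceless}
	1-\|F^\circ\|_\lambda^2/\|F\|_\lambda^2,\qquad F=e^{xy}\Heat h,
\end{equation}
where $h$ is a polynomial product.

\subsection{Symmetries and the heat flow}

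Set $[F](X)=|F(X)|e^{-|X|^2/(2\lambda)}$. Then
\begin{equation}\label{eq.weight}
	[e^{xy}E]=|E|\exp\Big(-\frac12|x-\bar y|^2-\frac\eps2|X|^2\Big),
\end{equation}
which singles out the real plane $\Sigma=\{y=\bar x\}$. For $U\in SU(2)$ and $Z\in\C^2$, let
\[
	\Gamma_{U,Z}F(X)=F(UX+Z)\exp\Big(-\frac1\lambda\big(UX\cdot\bar Z+\tfrac12|Z|^2\big)\Big).
\]
Then $[\Gamma_{U,Z}F](X)=[F](UX+Z)$. We call a composition $\Gamma$ of such operators a \emph{symmetry}. We write $m_\Gamma$ for the corresponding composition of Euclidean motions, so that $[\Gamma F]=[F]\circ m_\Gamma$.

For polynomials, as one checks on $e^{sx+ty}$,
\begin{equation}\label{eq.heat}
	\Heat^{\pm1}E(x,y)=\frac2\pi\int_\C E(x+\zeta,y\pm\bar\zeta)\,e^{-2|\zeta|^2}\,dL(\zeta).
\end{equation}
We use this formula as the definition for entire $E=\BigO(e^{c|X|^2})$ with $c$ small. Approximation by Taylor polynomials shows that the two operators remain inverse to each other.

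\begin{lemma}\label{lem.product}
If $h$ is a polynomial product and $U$ is close to the identity, then $\Heat^{-1}\big(e^{-xy}\Gamma_{U,Z}(e^{xy}\Heat h)\big)$ is a product.
\end{lemma}

\begin{proof}
The operator $\mathcal W=e^{xy}\Heat$ satisfies $\mathcal W\partial_x=(\partial_x-y)\mathcal W$ and $2\mathcal Wx=(\partial_y+x)\mathcal W$. The operators $\partial_x-y$, $\partial_y+x$ and $1$ span the space
\[
	\{v\cdot\partial_X+\det(X,v)+c\::\:v\in\C^2,\ c\in\C\}.
\]
This space is invariant under conjugation by $\Gamma_{U,Z}$, because $\det U=1$. So $\mathcal K=\mathcal W^{-1}\Gamma_{U,Z}\mathcal W$ obeys
\[
	\mathcal K\partial_x=(a\partial_x+bx+c)\mathcal K,\qquad \mathcal Kx=(a'\partial_x+b'x+c')\mathcal K,
\]
with $a\neq0$ for $U$ near the identity. The function $k=\mathcal Ke^{sx+ty}$ is the exponential of a quadratic polynomial in $(s,t,x,y)$. The two relations show that $\partial_x\log k$ and $\partial_s\log k$ depend only on $(s,x)$. Hence $k=k_1(s,x)k_2(t,y)$, and we differentiate at $s=t=0$.
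\end{proof}

From now on we use a small parameter $\delta$ and a scale $R$, with
\begin{equation}\label{eq.parameters}
	R\geq1/\delta,\qquad M=\delta R^2\geq R,\qquad \eps\leq\delta^2.
\end{equation}
The symbol $o(\cdot)$ refers to $\delta\to0$, so that $M\to\infty$. We call an entire function $E$ \emph{tame}, with constant $C\geq1$, if $\log|E(X)|\leq C(M+\delta|X|^2)$ on $\C^2$.

\begin{lemma}\label{lem.local}
Fix $C$, and let $\delta$ be small enough. If $E$ is tame with constant $C$, then $\Heat^{\pm1}E$ is tame with constant $2C$, and
\[
	|\Heat^{\pm1}E(X)|\leq\sup_{|Y-X|\leq\delta^{1/4}R}|E(Y)|+e^{-20M},\qquad |X|\leq R.
\]
\end{lemma}

\begin{proof}
If $4C\delta\leq1$, the integrand in \eqref{eq.heat} is at most $\exp(CM+2C\delta|X|^2-|\zeta|^2)$. This gives the first claim. For $|X|\leq R$, the region $2|\zeta|^2\geq\delta^{1/2}R^2$ contributes at most $2\exp(3CM-M/(2\sqrt\delta))$, which gives the second.
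\end{proof}

We next pass from a bound in norm to pointwise bounds.

\begin{lemma}\label{lem.point}
There is an absolute constant $C_0$ with the following property. Suppose that $F\neq0$ has entries in $H_\lambda$ and that $\|F^\circ\|_\lambda\leq\eta\|F\|_\lambda$ for some $\eta>0$. Then, after multiplying $F$ by a constant, there is a point $Z_0$ such that
\begin{equation}\label{eq.point}
	[F](Z_0)=1,\qquad [F](X)+\eta^{-1}[F^\circ](X)\leq C_0(1+|X-Z_0|)^3\quad\text{on }\C^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $F^\sharp(Z)=\sup_X[F](Z+X)(1+|X|)^{-3}$. The sub-mean value inequality for $\Gamma_{I,Y}F$ bounds $[F](Y)^2$ by a constant times the integral of $[F]^2$ over the unit ball about $Y$. Therefore
\[
	F^\sharp(Z)^2\leq C\int[F](Z+X)^2(1+|X|)^{-6}\,dL(X),
\]
and the same holds for $F^\circ$. The weight is integrable on $\C^2$. So the integral of $(F^\sharp)^2+\eta^{-2}(F^{\circ\sharp})^2$ is at most $C'\int[F]^2\,dL$. At some point $Z_0$ the same inequality holds between the integrands, and $[F](Z_0)>0$ because $F^\sharp>0$.
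\end{proof}

\subsection{Induction on scales}

Let $F$ satisfy \eqref{eq.point}. We say that $F$ is \emph{flat at scale $R$} if there are a symmetry $\Gamma$ and a polynomial product $h$ such that
\begin{enumerate}[(a)]
\item the point $X_0=(x_0,y_0)=m_\Gamma^{-1}(Z_0)$ satisfies $|X_0|\leq\delta^{1/4}R$;
\item $\log|h(X)|\leq\delta R^2+\delta|X|^2$ on $\C^2$;
\item $[\Gamma F-e^{xy}\Heat h]\leq e^{-10\delta R^2}$ on $\{|X|\leq R\}$.
\end{enumerate}

\begin{lemma}\label{lem.flat}
Assume \eqref{eq.parameters}, and let $F$ be flat at scale $R$. The following hold for small $\delta$, uniformly in the other data.
\begin{enumerate}[(i)]
\item We have $|x_0-\bar y_0|=\BigO(\sqrt M)$, and $|h(X_1)|\geq1/4$ at some point $X_1$ with $|X_1|\leq2\delta^{1/4}R$.
\item We have $\log|h(X)|\leq o(M)$ if $|X|\leq R/3$ and $\operatorname{dist}(X,\Sigma)\leq2\delta^{1/4}R$.
\item If $\eta\leq e^{-10M}$, then $\log|h^\circ(X)|\leq-10M+o(M)$ at the same points.
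\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=\Heat h$. By Lemma \ref{lem.local}, $\log|E|\leq4M$ on $\{|X|\leq R\}$. By (c), \eqref{eq.point} and \eqref{eq.weight},
\[
	|E(X_0)|\geq\tfrac12e^{|x_0-\bar y_0|^2/2}.
\]
This bounds $|x_0-\bar y_0|$, and with Lemma \ref{lem.local} it gives the point $X_1$.

On $\Sigma\cap\{|X|\leq R\}$, the same three facts give
\[
	|E|\leq\big(C_0(1+2R)^3+e^{-10M}\big)e^{\delta M/2}=e^{o(M)}.
\]
The orthogonal complement of $\Sigma$ is $i\Sigma$. So a point of norm at most $R/2$ within $3\delta^{1/4}R$ of $\Sigma$ can be written $Y+i\tau e$, with $Y,e\in\Sigma$, $|Y|\leq R/2$, $|e|=1$ and $0\leq\tau\leq3\delta^{1/4}R$. The function $\zeta\mapsto\log|E(Y+\zeta e)|$ is subharmonic on the upper half-disc of radius $R/2$. It is at most $o(M)$ on the diameter and at most $4M$ on the arc, whose harmonic measure at $i\tau$ is $\BigO(\delta^{1/4})$. Hence $\log|E(Y+i\tau e)|\leq o(M)$. Now (ii) follows from Lemma \ref{lem.local} applied to $h=\Heat^{-1}E$.

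For (iii), we have $\log|E^\circ|\leq-10M+o(M)$ on $\Sigma\cap\{|X|\leq R\}$, and we repeat the argument with $E^\circ$ in place of $E$.
\end{proof}

We use the following form of compactness for subharmonic functions \cite[Thm.~4.1.9]{Hormander}. Suppose that the $u_n$ are subharmonic on $\C$, are locally uniformly bounded above, and do not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $u$, and along it
\begin{equation}\label{eq.Hartogs}
	\limsup_{n\to\infty}\,\sup_D(u_n-\psi)\leq\sup_D(u-\psi)
\end{equation}
for every compact set $D$ and every continuous function $\psi$ on $D$.

\begin{proposition}\label{prop.step}
There are absolute constants $K>1$ and $\delta_0>0$ such that, for $\delta\leq\delta_0$ and under \eqref{eq.parameters}, flatness at scale $R$ implies flatness at scale $R/K$.
\end{proposition}

\begin{proof}
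The constant $K$ is fixed below in terms of absolute constants. It suffices to take any sequence of flat functions with $\delta\to0$ and to prove the conclusion along a subsequence. We omit the index of the sequence.

\emph{The limiting profile.} Write $h=f(x)g(y)^\top$, so that $|h|=|f(x)|\,|g(y)|$. With $X_1=(x_1,y_1)$ from Lemma \ref{lem.flat}, normalize the factors so that $|f(x_1)|=|g(y_1)|\geq1/2$. By (b), the subharmonic functions $M^{-1}\log|f(R\xi)|$ and $M^{-1}\log|g(R\xi)|$ are at most $1+|\xi|^2+o(1)$. They are at least $-o(1)$ at points tending to $0$. Along a subsequence they converge to subharmonic functions $u,v\leq1+|\xi|^2$. By \eqref{eq.Hartogs} and upper semicontinuity, $u(0),v(0)\geq0$.

By Lemma \ref{lem.flat}(ii), the subharmonic function $u(\xi)+v(\bar\xi)$ is at most $0$ for $|\xi|<1/5$. By the maximum principle it vanishes there. So on this disc $u$ and $v$ are harmonic, $|u|\leq2$, and $u(0)=0$. Let $\Re(\ell\xi+q\xi^2)$ be the Taylor polynomial of $u$ of degree two. For $\xi\in\C^2$, put
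\[
	\Theta(\xi)=\Re\big(\ell\xi_1-\bar\ell\xi_2+q\xi_1^2-\bar q\xi_2^2\big).
\]
Then $|\ell|$ and $|q|$ are bounded by absolute constants, and by \eqref{eq.Hartogs} there is an absolute constant $C_1$ such that
\begin{equation}\label{eq.profile}
	M^{-1}\log|h(R\xi)|\leq\Theta(\xi)+C_1|\xi|^3+o(1),\qquad |\xi|\leq1/10.
\end{equation}
By Lemma \ref{lem.local}, the same bound holds for $E=\Heat h$ on $\{|\xi|\leq1/11\}$.

\emph{Removal of $\Theta$.} Let
\[
	\zeta=\tfrac12(x_0+\bar y_0),\qquad w=\tfrac12\delta R\bar\ell,\qquad p=-\delta q,\qquad c=\sqrt{1-|p|^2},
\]
and define
\[
	Z=(z_1,z_2)=(\zeta+w,\ \bar\zeta-\bar w),\qquad UX=(x',y')=(cx-\bar py,\ px+cy).
\]
Then $|Z|=o(R)$. By Lemma \ref{lem.flat}(i),
\begin{equation}\label{eq.center}
	|X_0-Z|=\BigO(\sqrt M+\delta R)=\BigO(\sqrt\delta\,R).
\end{equation}
We have $\Gamma_{U,Z}(e^{xy}E)=e^{xy}E'$, where $E'(X)=E(UX+Z)e^{\chi(X)}$ and
\[
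	\chi=x'y'-xy-2\bar wx'+2wy'+z_1z_2-\tfrac12|Z|^2-\eps\big(UX\cdot\bar Z+\tfrac12|Z|^2\big).
\]
Here $x'y'-xy=px^2-\bar py^2+\BigO(\delta^2|X|^2)$ and $\Re z_1z_2-\frac12|Z|^2=-2|w|^2$. Therefore
\[
	\Re\chi(X)=-M\,\Theta(X/R)+\BigO\big(\delta^2(R^2+|X|^2)\big)\quad\text{on }\C^2.
\]
It follows that $E'$ is tame with an absolute constant. Since $UX+Z-X=o(R)$ for $|X|\leq R$, it also satisfies \eqref{eq.profile} without the term $\Theta$ on $\{|\xi|\leq1/12\}$. By Lemmas \ref{lem.product} and \ref{lem.local}, $h'=\Heat^{-1}E'$ is a tame product, and
\begin{equation}\label{eq.improved}
	M^{-1}\log|h'(R\xi)|\leq C_1|\xi|^3+o(1),\qquad |\xi|\leq1/13.
\end{equation}

\emph{Truncation.} Fix $K$ with $K^{1/4}\geq\max(12C_1,2e^{12})$. Put $R'=R/K$ and $M'=\delta R'^2=M/K^2$. By \eqref{eq.improved}, on the bidisc of radius $K^{1/4}R'$ we have
\[
	\log|h'|\leq\big(2\sqrt2\,C_1K^{-1/4}+o(1)\big)M'\leq M'/4.
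\]
So the coefficient of $x^jy^k$ in $h'$ has norm at most $e^{M'/4}(K^{1/4}R')^{-j-k}$. Let $h''$ be the sum of the terms with $j,k\leq M'$, which is a polynomial product. Using $\max(1,r)\leq e^{r^2}$, we get
\[
	|h''(X)|\leq(M'+1)^2e^{M'/4}e^{M'|X|^2/R'^2}\leq e^{M'+\delta|X|^2}.
\]
This is (b) at scale $R'$.

On the bidisc of radius $2R'$, the omitted terms sum to at most $8e^{M'/4-12M'}\leq e^{-11M'}$. The function $h'-h''$ is tame, and $\delta^{1/4}R\leq R'$. Hence Lemma \ref{lem.local} gives
\[
	|\Heat(h'-h'')|\leq e^{-11M'}+e^{-20M}\quad\text{on }\{|X|\leq R'\}.
\]
With $\Gamma'=\Gamma_{U,Z}\Gamma$, we have
\[
	\Gamma'F-e^{xy}\Heat h''=\Gamma_{U,Z}(\Gamma F-e^{xy}\Heat h)+e^{xy}\Heat(h'-h'').
\]
Together with (c) at scale $R$ and \eqref{eq.weight}, this proves (c) at scale $R'$. Finally $m_{\Gamma'}^{-1}(Z_0)=U^{-1}(X_0-Z)$, so \eqref{eq.center} proves (a).
\end{proof}

\begin{theorem}\label{thm.rigid}
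There are $\nu_0<1$ and $\eta>0$ such that $\phi_2(\nu)\leq1-\eta^2$ for $\nu_0\leq\nu<1$.
\end{theorem}

\begin{proof}
Fix $\delta\leq\delta_0$ so small that Lemma \ref{lem.flat} holds and its bound (iii) gives $|h^\circ|<1/8$. Put $\eta=e^{-10/\delta}$. As $\eps$ runs through $(0,\delta^2]$, the noise $2\lambda/(1+\lambda^2)$ of the model $W$ runs through an interval $[\nu_0,1)$.

Suppose that \eqref{eq.traceless} exceeds $1-\eta^2$ for such an $\eps$ and some polynomial product. Normalize $F$ as in Lemma \ref{lem.point}. Then $F$ is flat at every sufficiently large scale, with $\Gamma$ the identity and with the given product. Starting from $R=K^n/\delta$ with $n$ large, Proposition \ref{prop.step} shows that $F$ is flat at scale $R=1/\delta$, where $\eta=e^{-10M}$.

Let $h$ be the product associated with this scale. By Lemma \ref{lem.flat}, $|h(X_1)|\geq1/4$ and $|h^\circ(X_1)|<1/8$. But $h(X_1)$ has rank one, so
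\[
	|h^\circ(X_1)|^2=|h(X_1)|^2-\tfrac12|\operatorname{Tr}h(X_1)|^2\geq\tfrac12|h(X_1)|^2.
\]
This is a contradiction.
\end{proof}

\end{document}
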